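\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{scheme}{Scheme}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\hbs}{\hat{\bm{s}}}
\newcommand{\tbs}{\tilde{\bm{s}}}
\newcommand{\oz}{\bar{\bm{z}}}

\begin{document}

\title{An Elementary Proof of the Distortion--Rate Theorem for Tracking Gauss--Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
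\maketitle

\begin{abstract}
We revisit the zero-delay tracking of many independent Gauss--Markov processes over a link that carries a prescribed number of bits at each time. Khina, Kostina, Khisti, and Hassibi characterized the distortion--rate region of this problem by a scalar recursion. Their converse rests on the entropy-power inequality, and their achievability on the fact that Gaussian sources are the hardest to compress. We prove the same theorem without quoting either result. For the converse, we write the scaled state as the average of finitely many exchangeable vectors, chosen so that a partial average is distributed as the next state. The required entropy bound then follows from the chain rule and the fact that conditioning reduces entropy. For achievability, a crude bound on the area of a spherical cap suffices. The proof also covers random rate budgets and packet erasures with instantaneous acknowledgments.
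\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{s:intro}

When the state of a dynamical system is tracked over a digital link, each packet serves two purposes: it describes the present state, and it helps to predict all later ones. A basic question is whether these purposes compete for the available bits.

For a large number of parallel processes, this question belongs to the theory of \emph{sequential coding}, introduced by Viswanathan and Berger~\cite{VB}. For Gauss--Markov processes, the smallest total rate was studied by Ma and Ishwar~\cite{MI} and by Stavrou et al.~\cite{SST}. Khina et al.~\cite[Th.~1]{KKKH} determined the entire region of distortions that are achievable under a separate rate constraint at each time, crediting the impossibility part to Tatikonda et al.~\cite{TSM}. Their theorem says that there is no competition: greedy differential pulse-code modulation (DPCM) is asymptotically optimal at all times at once.

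The hard step is to show that the driving noise adds enough uncertainty to the state, whatever the past packets have revealed. In~\cite{KKKH}, this step is supplied by the entropy-power inequality (EPI). The standard proofs of the EPI integrate along a path of Gaussian perturbations~\cite{Stam,VG,Rioul11}, or use the sharp Young inequality~\cite{Lieb}, stochastic calculus~\cite{Lehec}, or a nonlinear transport map~\cite{Rioul17}. Guo et al.~\cite{GWSV} treat the relevant special case, in which one summand is Gaussian, through differential properties of the minimum mean square error (MMSE).

In this paper, we carry out this step with one linear change of variables and the observation behind Han's inequality~\cite{Han}: the successive conditional entropies of an exchangeable sequence do not increase. We keep the DPCM scheme and the induction over time of~\cite{KKKH}, and give short direct arguments in place of the theorems quoted there. The resulting proof assumes no EPI and no result of rate--distortion theory.

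We set up the model in Sec.~\ref{s:model} and prove the theorem in Sec.~\ref{s:main}. Random rates and packet erasures are treated in Sec.~\ref{s:random}. In Sec.~\ref{s:discussion}, we compare the proof with earlier ones and describe the ideas on which it draws.

\subsection{Notation}
\label{ss:notation}

Vectors are set in boldface, $\|\cdot\|$ is the Euclidean norm, $[T] \triangleq \{1,\ldots,T\}$, and $\ba^t \triangleq (\ba_1,\ldots,\ba_t)$. Logarithms are to base~2. We write $\cN(V)$ for the law of a vector of $N$ independent identically distributed (i.i.d.) Gaussian entries with mean zero and variance $V$. Its differential entropy is
\begin{align*}
    \gamma(V) \triangleq \frac{N}{2}\log(2\pi e V).
\end{align*}

We use the following basic properties of differential entropy~\cite[Chs.~2 and~8]{CT}. It obeys the chain rule, and conditioning does not increase it. Conditioning on a variable with at most $M$ values lowers it by at most $\log M$. An invertible affine map with matrix $A$ adds $\log|\det A|$ to it. Finally, a random vector $\bx \in \mathbb{R}^N$ with a density satisfies
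\begin{align}
\label{eq:maxent}
    h(\bx) \le \gamma\left(\tfrac{1}{N}\E{\|\bx\|^2}\right).
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Problem Statement}
\label{s:model}

The model is that of~\cite[Sec.~II]{KKKH}. Fix a horizon $T$ and, for each $t\in[T]$, a coefficient $\alpha_t\in\mathbb{R}$, a noise variance $W_t\ge0$, and a rate $R_t\ge0$.

\emph{State dynamics.} The states of $N$ processes form a frame $\bs_t\in\mathbb{R}^N$, which starts from $\bs_0=0$ and evolves as
\begin{align}
\label{eq:state}
    \bs_t=\alpha_t\bs_{t-1}+\bw_t, \qquad t\in[T],
\end{align}
where the noises $\bw_t\sim\cN(W_t)$ are independent.

\emph{Observer.} At time $t$, computes from $\bs^t$ a packet $f_t$ that takes at most $2^{NR_t}$ values.

\emph{Channel.} Delivers $f_t$ with no error and no delay.

\emph{State estimator.} At time $t$, computes from $f^t$ an estimate $\hbs_t$.

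\emph{Distortion.} The quality of this estimate is measured by
\begin{align*}
    D_t\triangleq\frac1N\E{\|\bs_t-\hbs_t\|^2}.
\end{align*}

\begin{defn}[Distortion--rate region]
A tuple is \emph{achievable} at rates $R^T$ if, for some $N$, some observer and state estimator have distortions that do not exceed it in any coordinate.\footnote{Requiring equality gives the same set: adding a suitable constant vector to the output $\hbs_t$ raises $D_t$ to any larger value and leaves the other distortions unchanged.} The closure of the set of such tuples is the \emph{distortion--rate region}.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Distortion--Rate Region}
\label{s:main}

Our goal is the following result of Khina et al.~\cite[Th.~1]{KKKH}.

\begin{thm}[Distortion--rate region]
\label{thm:main}
Let $D_0^*=0$ and
\begin{align}
\label{eq:Dstar}
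    D_t^*=\left(\alpha_t^2D_{t-1}^*+W_t\right)2^{-2R_t}, \qquad t\in[T].
\end{align}
A tuple $D^T$ lies in the distortion--rate region at rates $R^T$ if and only if $D_t\ge D_t^*$ for all $t\in[T]$.
\end{thm}

\begin{remark}
One might hope to prove the converse by iterating $D_t\ge(\alpha_t^2D_{t-1}+W_t)2^{-2R_t}$. This inequality is false for general codes, even with optimal estimators. Take $N=1$, $W_1=1$, $\alpha_2=1$ and $W_2=0$. Let $f_1$ be a fine quantization of $|s_1|$, and let $f_2$ be the sign of $s_1$. Then $D_1=1$ and $R_2=1$, while $D_2\to0$ as $R_1\to\infty$. The induction is therefore run on conditional entropies.
\end{remark}

We show in Sec.~\ref{ss:ach} that a single scheme approaches all of $D_1^*,\ldots,D_T^*$ as $N$ grows, and in Sec.~\ref{ss:conv} that no scheme improves on any of them, for any $N$.

%---------------------------------------------------------------------

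\subsection{Achievability}
\label{ss:ach}

The vector quantized by DPCM has dependent entries, and its law changes with $N$. We therefore use a bound that holds for an arbitrary law. It comes from a random gain--shape codebook, a classical construction~\cite{Sakrison}; see also~\cite{Lapidoth}. Let $N\ge2$ and put
\begin{align*}
    \kappa_N\triangleq(4N^3)^{2/N}=1+O\left(\frac{\log N}{N}\right).
\end{align*}

\begin{lemma}[Quantization]
\label{lem:quant}
For every $R\ge0$ and every random vector $\bx\in\mathbb{R}^N$ with a finite fourth moment, there is a codebook $\cC\subset\mathbb{R}^N$ with $0\in\cC$ and $|\cC|\le2^{NR}$ such that
\begin{align}
\label{eq:quant}
    \E{\min_{\bc\in\cC}\|\bx-\bc\|^2}
    \le\kappa_N2^{-2R}\,\E{\|\bx\|^2}+1+\frac{\E{\|\bx\|^4}}{N^2}.
\end{align}
\end{lemma}

\begin{IEEEproof}
Put $M\triangleq2^{NR}$ and $\rho\triangleq(4N^3/M)^{1/N}$, so that $\rho^2=\kappa_N2^{-2R}$. If $\rho\ge1$, take $\cC=\{0\}$. Otherwise $M>4N^3$. Draw $L\triangleq\lceil M/(2N)\rceil$ independent uniform unit vectors $\bu_1,\ldots,\bu_L$, and let
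\begin{align*}
    \cC\triangleq\{j\bu_\ell : j=0,1,\ldots,N,\ \ell\in[L]\}.
\end{align*}
Then $|\cC|\le1+NL\le1+N+M/2\le M$. It suffices to prove~\eqref{eq:quant} for each fixed $\bx\ne0$, with the expectation taken over $\cC$. We may then average over $\bx$ and pick a codebook that is no worse than the average one.

If $\|\bx\|>N$, the zero codeword has squared error $\|\bx\|^2\le\|\bx\|^4/N^2$.

If $\|\bx\|\le N$, consider the cap of unit vectors whose angle with $\bx$ is at most $\arcsin\rho$. Let $V_k$ be the volume of the unit ball in $\mathbb{R}^k$. The cap projects onto an $(N-1)$-dimensional ball of radius $\rho$, so its area is at least $V_{N-1}\rho^{N-1}\ge V_{N-1}\rho^N$. The sphere has area $NV_N\le2NV_{N-1}$, since the ball fits in a cylinder of radius~1 and height~2. Hence each $\bu_\ell$ hits the cap with probability at least $\rho^N/(2N)=2N^2/M$, and all of them miss it with probability at most $e^{-2N^2L/M}\le e^{-N}$.

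When some $\bu_\ell$ hits the cap, rounding $\langle\bx,\bu_\ell\rangle\in[0,N]$ to the nearest integer $j$ gives $\|\bx-j\bu_\ell\|^2\le\rho^2\|\bx\|^2+1/4$. When none does, the zero codeword has squared error at most $N^2$. Since $1/4+N^2e^{-N}<1$, the bound follows.
\end{IEEEproof}

\begin{scheme}[DPCM]
\label{sch:dpcm}
Both terminals start from $\hbs_0=0$. Let $\tbs_t\triangleq\bs_t-\alpha_t\hbs_{t-1}$ be the prediction error. The codebooks are chosen offline, in order: $\cC_1,\ldots,\cC_{t-1}$ determine the law of $\tbs_t$, and $\cC_t$ is the codebook of Lem.~\ref{lem:quant} for this law and the rate $R_t$.

\emph{Observer.} At time $t$:
\begin{itemize}
\item Finds a codeword $\bc_t\in\cC_t$ nearest to $\tbs_t$, and sends its index as $f_t$.
\end{itemize}

\emph{State estimator.} At time $t$:
\begin{itemize}
\item Outputs $\hbs_t=\alpha_t\hbs_{t-1}+\bc_t$, which the observer can compute as well.
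\end{itemize}
\end{scheme}

\emph{Performance analysis.}
The error $\be_t\triangleq\bs_t-\hbs_t$ satisfies
\begin{align*}
    \be_t=\tbs_t-\bc_t, \qquad \tbs_t=\alpha_t\be_{t-1}+\bw_t .
\end{align*}
The two terms of $\tbs_t$ are independent and $\bw_t$ has mean zero, so $\E{\|\tbs_t\|^2}=N(\alpha_t^2D_{t-1}+W_t)$. Because $0\in\cC_t$,
\begin{align*}
    \|\be_t\|\le\|\tbs_t\|\le|\alpha_t|\,\|\be_{t-1}\|+\|\bw_t\| .
\end{align*}
Together with $\E{\|\bw_t\|^4}\le3N^2W_t^2$ and the triangle inequality in $L^4$, this gives $\E{\|\tbs_t\|^4}\le KN^2$ for all $t\in[T]$, where $K$ depends only on $\alpha^T$ and $W^T$. Thus, by Lem.~\ref{lem:quant},
\begin{align*}
    D_t\le\kappa_N\left(\alpha_t^2D_{t-1}+W_t\right)2^{-2R_t}+\frac{1+K}{N}, \qquad D_0=0 .
\end{align*}
Comparing with~\eqref{eq:Dstar}, we obtain by induction on $t$ that
\begin{align}
\label{eq:gap}
    D_t\le D_t^*+O\left(\frac{\log N}{N}\right), \qquad t\in[T].
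\end{align}
Since $2^{-2R_t}\le1$, the implied constant can be taken to depend only on $\alpha^T$ and $W^T$. Letting $N\to\infty$ proves achievability.
\hfill\IEEEQED

%---------------------------------------------------------------------

\subsection{Impossibility (Converse)}
\label{ss:conv}

The effect of the driving noise is captured by the next lemma. Its statement is well known: it is the conditional EPI with one Gaussian summand, as used by Bergmans~\cite{Bergmans}. The simplification lies in its proof.

\begin{lemma}[Adding Gaussian noise]
\label{lem:noise}
Let $\bx\in\mathbb{R}^N$ have a density and a finite second moment, let $f$ take finitely many values, and let $\bw\sim\cN(W)$, $W\ge0$, be independent of $(\bx,f)$. Then, for every $Q>0$,
\begin{align*}
    h(\bx|f)\ge\gamma(Q) \quad\Longrightarrow\quad h(\bx+\bw|f)\ge\gamma(Q+W).
\end{align*}
\end{lemma}

\begin{IEEEproof}
Lowering $Q$ preserves the hypothesis, and $\gamma$ is continuous. We may therefore assume that $Q/(Q+W)=m/n$ for integers $1\le m\le n$.

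Let $\bz_1,\ldots,\bz_n\sim\cN(nQ)$ be independent of each other and of $(\bx,f)$. Write $\oz_k\triangleq(\bz_1+\cdots+\bz_k)/k$, and define
\begin{align*}
    \by_k\triangleq\bx+\bz_k-\oz_n, \qquad
    \Delta_k\triangleq h(\by^k|f)-h(\bz^k), \qquad k\in[n].
\end{align*}
We evaluate $\Delta_k$ in two ways.

First, apply to $\by^k$ and to $\bz^k$ the map
\begin{align*}
    (\ba_1,\ldots,\ba_k)\mapsto\left(\frac{\ba_1+\cdots+\ba_k}{k},\ \ba_2-\ba_1,\ \ldots,\ \ba_k-\ba_1\right),
\end{align*}
which is a product of two shears and so has determinant~1. The images are $(\bx+\oz_k-\oz_n,\bv)$ and $(\oz_k,\bv)$, with the same differences $\bv\triangleq(\bz_2-\bz_1,\ldots,\bz_k-\bz_1)$. These differences are jointly Gaussian with $(\oz_k,\oz_n)$ and uncorrelated with it. Hence $\bv$ is independent of $(\bx,f,\oz_k,\oz_n)$, and its entropy cancels:\footnote{All these entropies are finite, since $h(\bx+\oz_k-\oz_n|f)$ is at least $h(\bx|f)\ge\gamma(Q)$ and is bounded from above by~\eqref{eq:maxent}.}
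\begin{align*}
    \Delta_k=h(\bx+\oz_k-\oz_n|f)-h(\oz_k).
\end{align*}
Here $\oz_k\sim\cN(nQ/k)$ and $\oz_k-\oz_n\sim\cN(nQ/k-Q)$. As $nQ/m=Q+W$, we find that
\begin{align}
\label{eq:ends}
    \Delta_n=h(\bx|f)-\gamma(Q), \qquad
    \Delta_m=h(\bx+\bw|f)-\gamma(Q+W).
\end{align}

Second, by the chain rule,
\begin{align}
\label{eq:chain}
    \Delta_k=\sum_{i=1}^k\left[h(\by_i|\by^{i-1},f)-\gamma(nQ)\right].
\end{align}
The terms of this sum do not increase with $i$:
\begin{subequations}
\begin{align}
    h(\by_{i+1}|\by_1,\ldots,\by_i,f)
    &\le h(\by_{i+1}|\by_2,\ldots,\by_i,f) \label{eq:drop}\\
    &= h(\by_i|\by_1,\ldots,\by_{i-1},f), \label{eq:exch}
\end{align}
\end{subequations}
where \eqref{eq:drop} holds because conditioning reduces entropy, and \eqref{eq:exch} because permuting $\by_1,\ldots,\by_n$ does not change their joint law with $f$.

The average of the first $m$ terms is thus at least the average of all $n$, that is, $\Delta_m/m\ge\Delta_n/n$. So $\Delta_n\ge0$ implies $\Delta_m\ge0$, which by~\eqref{eq:ends} is the claim.
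\end{IEEEproof}

Now fix any $N$, any observer and any state estimator. The variance of the entries of $\bs_t$ obeys~\eqref{eq:Dstar} without the positive factor $2^{-2R_t}$. Hence $\bs_t=0$ almost surely when $D_t^*=0$, and $\bs_t$ has a density otherwise. There is nothing to prove in the first case. For every $t$ with $D_t^*>0$, we show by induction that
\begin{align}
\label{eq:ind}
    h(\bs_t|f^t)\ge\gamma(D_t^*).
\end{align}

\textbf{\emph{Basic step}} ($\alpha_t^2D_{t-1}^*=0$, which includes $t=1$).
Here $\bs_t=\bw_t$ is independent of $f^{t-1}$, so $h(\bs_t|f^t)\ge\gamma(W_t)-NR_t=\gamma(D_t^*)$.

\textbf{\emph{Inductive step}} ($\alpha_t^2D_{t-1}^*>0$).
Scaling~\eqref{eq:ind} at time $t-1$ gives $h(\alpha_t\bs_{t-1}|f^{t-1})\ge\gamma(\alpha_t^2D_{t-1}^*)$. Therefore,
\begin{subequations}
\begin{align}
    h(\bs_t|f^t)
    &\ge h(\alpha_t\bs_{t-1}+\bw_t|f^{t-1})-NR_t \label{eq:step:rate}\\
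    &\ge\gamma(\alpha_t^2D_{t-1}^*+W_t)-NR_t \label{eq:step:noise}\\
    &=\gamma(D_t^*), \label{eq:step:def}
\end{align}
\end{subequations}
where \eqref{eq:step:rate} uses~\eqref{eq:state} and the fact that $f_t$ has at most $2^{NR_t}$ values, \eqref{eq:step:noise} is Lem.~\ref{lem:noise}, which applies because $\bw_t$ is independent of $(\bs_{t-1},f^{t-1})$, and \eqref{eq:step:def} is~\eqref{eq:Dstar}. This establishes~\eqref{eq:ind}.

Finally, $\hbs_t$ is a function of $f^t$, so \eqref{eq:maxent} and~\eqref{eq:ind} give
\begin{align*}
    \gamma(D_t)\ge h(\bs_t-\hbs_t)\ge h(\bs_t-\hbs_t|f^t)=h(\bs_t|f^t)\ge\gamma(D_t^*).
\end{align*}
Thus $D_t\ge D_t^*$, and Th.~\ref{thm:main} is proved.
\hfill\IEEEQED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Random-Rate Budgets}
\label{s:random}

The extension in~\cite[Th.~2]{KKKH} follows by conditioning on the rates, as it does there. Let the rates $r_1,\ldots,r_T\ge0$ be independent of each other and of the noises. At time $t$, both terminals know $r^t$, and the packet takes at most $2^{Nr_t}$ values. The distortions are averaged over the rates as well.

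\begin{thm}[Distortion--rate region for random rates]
\label{thm:random}
In this setting, Th.~\ref{thm:main} holds with $2^{-2R_t}$ replaced by $\E{2^{-2r_t}}$ in~\eqref{eq:Dstar}.
\end{thm}

\begin{IEEEproof}
Let $d_0^*=0$ and $d_t^*=(\alpha_t^2d_{t-1}^*+W_t)2^{-2r_t}$. Since $r_t$ is independent of $d_{t-1}^*$, the means $\E{d_t^*}$ satisfy the stated recursion.

\emph{Achievability.} The codebook $\cC_t$ of Sch.~\ref{sch:dpcm} does not depend on later rates, so the scheme can be run as the rates are revealed.\footnote{The choice is measurable: $\cC_t$ can be made to depend on $r^t$ only through the integers $L$ of Lem.~\ref{lem:quant} at times $1,\ldots,t$, with $L=0$ standing for the codebook $\{0\}$.} The error term in~\eqref{eq:gap} is uniform in the rates, so averaging gives $D_t\le\E{d_t^*}+O((\log N)/N)$.

\emph{Impossibility.} Given $r^T$, any scheme is a scheme for the model of Sec.~\ref{s:model}. By Sec.~\ref{ss:conv}, its conditional distortion at time $t$ is at least $d_t^*$. Averaging gives $D_t\ge\E{d_t^*}$.
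\end{IEEEproof}

\begin{remark}[Packet erasures]
Suppose that packets of rate $R$ arrive independently with probability $\beta$, and that each arrival is acknowledged before the next transmission. Set $r_t=R$ for an arrival and $r_t=0$ for an erasure. The observer can run Sch.~\ref{sch:dpcm} without knowing $r_t$ in advance. It encodes as if $r_t=R$, and after an erasure both terminals take $\bc_t=0$, as the scheme prescribes at rate zero. Hence Th.~\ref{thm:random} applies with $\E{2^{-2r_t}}=1-\beta+\beta2^{-2R}$, which recovers the region in~\cite[Sec.~V-A]{KKKH}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion}
\label{s:discussion}

\subsection{Comparison with Earlier Proofs}

The converse in~\cite{KKKH} conditions on each value of the past packets, applies the Shannon lower bound and the EPI, and recombines the results by Jensen's inequality. Quoting the conditional EPI would shorten it to the induction that follows Lem.~\ref{lem:noise}, but would leave the difficulty inside the quoted result. The relevant comparison is therefore between complete proofs of Lem.~\ref{lem:noise}.

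The simplest earlier routes that we know are those of Rioul~\cite{Rioul17} and Guo et al.~\cite{GWSV}. The first reduces to continuous positive densities by a continuity theorem for entropy, constructs a triangular transport map, and estimates its Jacobian after a rotation. The second needs the derivative of mutual information with respect to the signal-to-noise ratio, and then the derivative of the MMSE. The proof in Sec.~\ref{ss:conv} involves no derivative, no smoothing of densities and no nonlinear map. The dimension and the conditioning require no extra step, and the only limit is the approximation of the number $Q$.

For achievability, \cite{KKKH} appeals to the extremality of the Gaussian rate--distortion function, and thereby to a coding theorem for the prediction error. Lem.~\ref{lem:quant} replaces both, and uses neither typicality nor a law of large numbers.

\subsection{Related Ideas}

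The inequality $\Delta_m/m\ge\Delta_n/n$ is the exchangeable case of Han's inequality~\cite{Han}, and \eqref{eq:chain}--\eqref{eq:exch} are its usual proof. The vectors $\by_i/n$ are the increments of a Brownian bridge from $0$ to $\bx$, the process that Lehec~\cite{Lehec}, following F\"ollmer, analyzes by stochastic calculus. Courtade and Wang~\cite{CW} use the closely related inequality of Shearer to bound log-Sobolev constants of convolutions.

The closest precedent that we know is the comparison of a sum of $n$ i.i.d.\ variables with the sum of the first $m$. Dembo et al.~\cite{DKS} showed that the squared maximal correlation of this pair is $m/n$, and Kamath and Nair~\cite{KN} obtained the same value for its strong data processing constant. For $\bx\sim\cN(S)$, the latter result gives $I(f;\bx+\bw)\le\frac{S}{S+W}I(f;\bx)$, which is tight only as the rate tends to zero. In Lem.~\ref{lem:noise}, the pieces are merely exchangeable. This lets us match their spread to the conditional entropy of $\bx$, rather than to its variance, and makes the bound tight at every rate. We are not aware of an earlier proof of the lemma along these lines.

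\subsection{Non-Gaussian Noise}

The analysis of Sec.~\ref{ss:ach} applies, with a different constant $K$, to noises with i.i.d.\ zero-mean entries of finite fourth moment. In contrast, the proof of Lem.~\ref{lem:noise} uses Gaussianity to make the differences independent of the averages. It does not give the EPI for two arbitrary summands, nor the separate outer bound for non-Gaussian noise in~\cite[Assert.~1]{KKKH}. Neither is needed for Ths.~\ref{thm:main} and~\ref{thm:random}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{VB} H.~Viswanathan and T.~Berger, ``Sequential coding of correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~1, 2000.

\bibitem{MI} N.~Ma and P.~Ishwar, ``On delayed sequential coding of correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.

\bibitem{SST} P.~A. Stavrou, M.~Skoglund, and T.~Tanaka, ``Sequential source coding for stochastic systems subject to finite rate constraints,'' arXiv:1906.04217, 2019.

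\bibitem{KKKH} A.~Khina, V.~Kostina, A.~Khisti, and B.~Hassibi, ``Tracking and control of Gauss--Markov processes over packet-drop channels with acknowledgments,'' arXiv:1702.01779, 2017.

\bibitem{TSM} S.~Tatikonda, A.~Sahai, and S.~Mitter, ``Stochastic linear control over a communication channel,'' \emph{IEEE Trans. Autom. Control}, vol.~49, no.~9, 2004.

\bibitem{Stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, no.~2, 1959.

\bibitem{VG} S.~Verd\'u and D.~Guo, ``A simple proof of the entropy-power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~5, 2006.

\bibitem{Rioul11} O.~Rioul, ``Information theoretic proofs of entropy power inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, 2011; arXiv:0704.1751.

\bibitem{Lieb} E.~H. Lieb, ``Proof of an entropy conjecture of Wehrl,'' \emph{Commun. Math. Phys.}, vol.~62, no.~1, 1978.

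\bibitem{Lehec} J.~Lehec, ``Representation formula for the entropy and functional inequalities,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~49, no.~3, 2013; arXiv:1006.3028.

\bibitem{Rioul17} O.~Rioul, ``Yet another proof of the entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017; arXiv:1606.05969.

\bibitem{GWSV} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011; arXiv:1004.3332.

\bibitem{Han} T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inf. Control}, vol.~36, no.~2, 1978.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Sakrison} D.~J. Sakrison, ``A geometric treatment of the source encoding of a Gaussian random variable,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~3, 1968.

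\bibitem{Lapidoth} A.~Lapidoth, ``On the role of mismatch in rate distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~1, 1997.

\bibitem{Bergmans} P.~P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.

\bibitem{CW} T.~A. Courtade and E.~Wang, ``Subadditivity of the log-Sobolev constant on convolutions,'' arXiv:2508.19648, 2025.

\bibitem{DKS} A.~Dembo, A.~Kagan, and L.~A. Shepp, ``Remarks on the maximum correlation coefficient,'' \emph{Bernoulli}, vol.~7, no.~2, 2001.

\bibitem{KN} S.~Kamath and C.~Nair, ``The strong data processing constant for sums of i.i.d.\ random variables,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\end{thebibliography}

\end{document}
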